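\documentclass[prd,aps,nofootinbib,preprint,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\mathrm{e}}

\begin{document}

\title{Sharp criterion and time scale for the star singularity in $F(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which models of $F(R)$ gravity can develop a sudden curvature singularity inside matter of finite density. In particular, for $F'>0$ and $F''>0$, we prove from the full field equations and with no symmetry assumption that this happens if and only if $\int^\infty RF''(R)\,dR$ converges. In that case the singularity forms from an open set of smooth initial data, and we obtain its blow-up rate. Moreover, we show that an $R^\alpha$ term removes it for every $\alpha>1$, so that the known restriction $\alpha\le 2$ disappears once the back-reaction on the metric is included. Furthermore, we derive the time scale for a homogeneous collapse in exponential gravity which starts at the curvature of general relativity. In the high-density limit, the singularity appears when the density has grown by the factor $5/3$, or by $7/3$ if $\dot R$ also starts at its general relativistic value.
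\end{abstract}

\maketitle

\section{Introduction}

$F(R)$ gravity is one of the simplest ways to attribute the cosmic acceleration to gravity itself~\cite{reviews}. A realistic model has to pass several tests. It must be free from the matter instability~\cite{DK}, which requires $F''>0$, and it must approach general relativity at high curvature. Power-law models~\cite{HS,Star} and exponential models~\cite{AB07,exp} with these properties are known. In all of them, however, infinite curvature lies at a finite value of the scalar mode $F'(R)$ and at a finite height of its potential. Hence $R$ may diverge while the density stays finite~\cite{AB08,Frolov}.

Arbuzova and Dolgov~\cite{AD} found that the growing density of a contracting body can drive the scalar mode to this point. Bamba, Nojiri and Odintsov~\cite{BNO} described the effect as the motion of a particle in a time-dependent potential. They concluded that an $R^\alpha$ term cures the singularity for $1<\alpha\le2$ but not for $\alpha>2$, and they estimated the time scale in exponential gravity. This range of $\alpha$ has been adopted in later work~\cite{LGY,BSR}. Appleby, Battye and Starobinsky~\cite{ABS} observed that the potential barrier is finite when $RF''$ is integrable (for a model with an infinite barrier, see~\cite{MJWQ}). The time scale has been studied in an adiabatic approximation for power-law models~\cite{Rev} and numerically~\cite{LGY,DPP,BSR}. These analyses rest on a homogeneous oscillator equation, in which the geometry is prescribed or approximated. On the other hand, inhomogeneous sudden singularities have been constructed in several theories of gravity, but as formal series~\cite{formal}. To our knowledge, neither the stable formation of the singularity in $F(R)$ gravity nor its cure has been proved for the full equations.

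In this paper, we prove both. We show that a sudden singularity, defined precisely in Sec.~II~A, can occur if and only if
\be
\label{criterion}
\int^{\infty}R\,F''(R)\,dR<\infty\, .
\ee
Thus the condition suggested by the oscillator picture of Ref.~\cite{ABS} is necessary and sufficient in the exact theory without symmetry. It follows that every power $\alpha>1$ is a cure. For such models we also prove a pointwise statement: $R$ cannot tend to $+\infty$ at a finite affine distance along a light ray unless the neighboring rays are focused to zero area. In addition, we obtain the asymptotic time of the singularity in a self-consistent collapse in exponential gravity. Throughout, $c=1$, $\kappa^2=8\pi G$, and the signature is $(-,+,+,+)$.

Section II treats the cure and Sec.~III the formation of the singularity and its time scale. Section IV contains the conclusions and the questions left open.

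\section{Cure of the curvature singularity in collapsing stars}

\subsection{Field equations and sudden singularity}

We take the action
\be
S=\int d^4x\sqrt{-g}\left\{\frac{F(R)}{2\kappa^2}+\mathcal{L}_{\rm matter}\right\}.
\ee
We assume that $F$ is smooth with $F'>0$ and $F''>0$ on an interval $[R_{\rm min},\infty)$, and we consider solutions with $R\ge R_{\rm min}$. We define
\be
\Phi\equiv F'(R)\, ,\qquad u\equiv\ln\Phi\, ,\qquad W\equiv RF'(R)-F(R)\, .
\ee
Then $R$ and $W$ are functions of $\Phi$, and $dW/d\Phi=R$. The field equation and its trace are
\begin{align}
\Phi R_{\mu\nu}-\tfrac12Fg_{\mu\nu}+g_{\mu\nu}\Box\Phi-\nabla_\mu\nabla_\nu\Phi&=\kappa^2T_{\mu\nu}\, ,\label{field}\\
3\Box\Phi&=R\Phi-2W+\kappa^2T\, ,\label{trace}
\end{align}
where $T_{\mu\nu}$ is the energy-momentum tensor of matter and $T$ is its trace.

Let $\Phi_\infty$ and $W_\infty$ be the limits for $R\to\infty$. Since $dW/dR=RF''$, the condition (\ref{criterion}) means $W_\infty<\infty$, and it implies $\Phi_\infty<\infty$. Hence there are three classes of models.

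(I) $W_\infty<\infty$. Writing $F=R+f(R)$, this class contains the viable models with
\be
\label{models}
f(R)\simeq-f_0+\frac{f_1}{nR^n}\quad(n>0)\qquad\mbox{or}\qquad f(R)=-f_{\rm c}\left(1-\e^{-R/R_{\rm c}}\right).
\ee

(II) $W_\infty=\infty$ and $\Phi_\infty<\infty$. Examples are obtained by adding to Eq.~(\ref{models}) a positive multiple of $-\ln R$, or of $-R^\beta$ with $0<\beta<1$.

(III) $\Phi_\infty=\infty$. Examples are obtained by adding $f_2R^\alpha$ with $f_2>0$ and any $\alpha>1$, or a positive multiple of $R\ln R$.

We say that a smooth solution has a \emph{sudden singularity} if there are coordinates $(t,x)\in[0,t_{\rm s})\times B$, with $B\subset\mathbb{R}^3$ an open ball and $t_{\rm s}<\infty$, in which the following conditions hold:

(a) $g_{\mu\nu}$, $g^{\mu\nu}$ and their first derivatives are bounded, and $g^{00}\le-\mathrm{const.}<0$;

(b) $T_{\mu\nu}$ is bounded;

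(c) $R(t,x)\to+\infty$ as $t\to t_{\rm s}$ for all $x$ in a set of positive volume.

\noindent
This is an inhomogeneous version of the cosmological sudden, or Type II, singularity~\cite{Barrow}. Because the coordinates are arbitrary, different fluid elements may become singular at different proper times. Below, $C$ and $c_0$ denote positive constants whose values may change from line to line.

\subsection{Absence of the sudden singularity for unbounded $W$}

We suppose that (a) and (b) hold, that $W_\infty=\infty$, and that matter obeys the null energy condition, $T_{\mu\nu}k^\mu k^\nu\ge0$ for null $k^\mu$. We show that (c) is then impossible.

Let $N^\mu$ be the future unit normal of the slices of constant $t$. By (a), it is bounded together with its first derivatives. Fix $x_0\in B$, and $\ell>0$ such that the closed ball of radius $2\ell$ about $x_0$ lies in $B$. We introduce the cutoff
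\be
\chi(t,x)=\chi_0\big(|x-x_0|+\sigma(t-t_1)\big)\, ,
\ee
where $\chi_0$ is smooth and nonincreasing, equal to $1$ below $\ell$ and to $0$ above $2\ell$. We take the constant $\sigma$ larger than the coordinate speed of light, so that $\chi$ is nonincreasing along future causal curves. We then take $t_1<t_{\rm s}$ with $\sigma(t_{\rm s}-t_1)<\ell/2$, so that $\chi=1$ for $|x-x_0|\le\ell/2$ and $t_1\le t<t_{\rm s}$.

First, we consider class (II). We define $V(\Phi)$ by $3\,dV/d\Phi=R\Phi-2W$. Since $F/R\to\Phi_\infty$, we have $W/R\to0$, and therefore
\be
3\frac{dV}{dW}=\Phi-\frac{2W}{R}\to\Phi_\infty>0\qquad(R\to\infty)\, .
\ee
Thus $V\to\infty$, and the additive constant can be chosen so that $V\ge0$. The tensor
\be
\Theta_{\mu\nu}=\partial_\mu\Phi\,\partial_\nu\Phi-g_{\mu\nu}\left(\tfrac12\partial^\rho\Phi\,\partial_\rho\Phi+V\right)
\ee
then obeys the dominant energy condition. By Eq.~(\ref{trace}), $\nabla^\mu\Theta_{\mu\nu}=\frac13\kappa^2T\partial_\nu\Phi$. The current $J^\mu=-\Theta^{\mu\nu}N_\nu$ is future causal, so $J^\mu\partial_\mu\chi^2\le0$. Hence
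\be
\nabla_\mu(\chi^2J^\mu)\le-\chi^2\left[\tfrac13\kappa^2T\,N^\nu\partial_\nu\Phi+\Theta^{\mu\nu}\nabla_\mu N_\nu\right]\le C\chi^2\left(1+\Theta_{\mu\nu}N^\mu N^\nu\right).
\ee
By the divergence theorem and Gronwall's inequality, the integral of $\chi^2\Theta_{\mu\nu}N^\mu N^\nu$ over a slice remains bounded up to $t_{\rm s}$. In particular,
\be
\label{boundV}
\sup_{t_1\le t<t_{\rm s}}\int\chi^2\,V\,d^3x<\infty\, .
\ee

Next, we consider class (III). Here $V$ need not be bounded below. For $R^\alpha$ with $\alpha>2$ it tends to $-\infty$, which is the origin of the runaway found in Ref.~\cite{BNO}. We therefore use the trace-free part of Eq.~(\ref{field}). The tensor
\be
E^{\mu\nu}=g^{\mu\nu}+4N^\mu N^\nu
\ee
is trace-free and uniformly positive definite. It equals the average of $3k^\mu k^\nu$ over the null vectors $k=N+e$, with $e$ a unit vector orthogonal to $N$. Hence $E^{\mu\nu}T_{\mu\nu}\ge0$. Contracting Eq.~(\ref{field}) with $E^{\mu\nu}/\Phi$, we find
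\be
\label{elliptic}
E^{\mu\nu}\left(\nabla_\mu\nabla_\nu u+\partial_\mu u\,\partial_\nu u\right)\le E^{\mu\nu}R_{\mu\nu}=\partial_\mu Z^\mu+O(1)\, ,
\ee
where $Z^\mu=E^{\alpha\beta}\Gamma^\mu_{\alpha\beta}-E^{\alpha\mu}\Gamma^\beta_{\alpha\beta}$ is bounded by (a). Multiplying by $\chi^2$, we obtain
\be
\partial_\mu\left[\chi^2\left(E^{\mu\nu}\partial_\nu u-Z^\mu\right)\right]\le-c_0\chi^2|\partial u|^2+C\chi|\partial u|+C\, .
\ee
The right-hand side is bounded above by a constant. Integration over $[t_1,t]\times B$ therefore gives $\int\chi^2E^{0\nu}\partial_\nu u\,d^3x\le C$.

Now let $\hat u=u-\ln F'(R_{\rm min})\ge0$ and $I(t)=\int\chi^2E^{00}\hat u\,d^3x$. Since $E^{0\nu}=3N^0N^\nu$ and $N^\nu\partial_\nu\chi\le0$, we have $\partial_\nu(\chi^2E^{0\nu})\le C\chi^2$. It follows that
\be
\frac{dI}{dt}=\int\chi^2E^{0\nu}\partial_\nu u\,d^3x+\int\hat u\,\partial_\nu(\chi^2E^{0\nu})\,d^3x\le C(1+I)\, ,
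\ee
and consequently
\be
\label{boundu}
\sup_{t_1\le t<t_{\rm s}}\int\chi^2\,\hat u\,d^3x<\infty\, .
\ee

In Eqs.~(\ref{boundV}) and (\ref{boundu}), the functions $V$ and $\hat u$ are nonnegative and diverge as $R\to+\infty$. By Fatou's lemma, the points with $|x-x_0|\le\ell/2$ at which $R\to+\infty$ have zero volume. Countably many such balls cover $B$. As a result, we have the following.

\begin{result}
If $\int^\infty RF''dR=\infty$ and matter obeys the null energy condition, no solution has a sudden singularity.
\end{result}

\subsection{$R^\alpha$ term and focusing of light rays}

For class (III) there is a second statement, which needs neither (a) nor (b) and also covers isolated singular points. We consider a null geodesic with tangent $k^\mu$ and affine parameter $\lambda\in[0,\lambda_{\rm s})$, where $\lambda_{\rm s}<\infty$. Around it we take a twist-free beam with cross-sectional area $\mathcal{A}>0$, expansion $\theta=d\ln\mathcal{A}/d\lambda$ and shear $\sigma_{\mu\nu}$. A subscript $\lambda$ denotes the derivative along the geodesic.

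Equation (\ref{field}) gives $R_{\mu\nu}k^\mu k^\nu=u_{\lambda\lambda}+u_\lambda^2+\kappa^2T_{\mu\nu}k^\mu k^\nu/\Phi$. With the null energy condition, the Raychaudhuri equation becomes
\be
\label{ray}
(\theta+u_\lambda)_\lambda=-\tfrac12\theta^2-u_\lambda^2-\sigma_{\mu\nu}\sigma^{\mu\nu}-\frac{\kappa^2}{\Phi}T_{\mu\nu}k^\mu k^\nu\le-\tfrac13(\theta+u_\lambda)^2\, .
\ee
The last step is the Cauchy--Schwarz inequality. Focusing inequalities of this kind are known from black hole entropy~\cite{JKM} and Bakry--\'Emery geometry~\cite{BE}. We use Eq.~(\ref{ray}) to bound the curvature. It says that $(\Phi\mathcal{A})^{1/3}$ is concave in $\lambda$, and a concave function lies below its tangent. Thus
\be
\label{beam}
F'(R)\le\frac{(\Phi\mathcal{A})_{\lambda=0}}{\mathcal{A}}\left[1+\frac{\lambda}{3}\,(\theta+u_\lambda)_{\lambda=0}\right]^3 .
\ee

\begin{result}
Let $F'(R)\to\infty$ as $R\to\infty$, and let the null energy condition hold. If $R$ is unbounded above on a null geodesic of finite affine length, then $\liminf\mathcal{A}=0$ for every twist-free beam around it. In other words, the singularity is strong in the sense of Tipler~\cite{Tipler}.
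\end{result}

In particular, adding $f_2R^\alpha$ to Eq.~(\ref{models}) gives $R\le C\mathcal{A}^{-1/(\alpha-1)}$ at large $R$, for every $\alpha>1$.\footnote{We take the sign $f_2>0$, which preserves $F'>0$ and $F''>0$. The conclusion of Ref.~\cite{BNO} for $\alpha>2$ was stated for both signs.} In the flat Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) metric with scale factor $a$, we have $\mathcal{A}\propto a^2$ and $d\lambda\propto a\,dt$. During any finite period of contraction, Eq.~(\ref{beam}) then gives $F'\le C/a^2$. The curvature can therefore diverge to $+\infty$ only if $a\to0$, where the density diverges as it does in general relativity. The runaway for $\alpha>2$ arises from keeping the metric fixed while $F'$ grows without bound, and Eq.~(\ref{beam}) forbids this.

\section{Stable realization of the curvature singularity}

\subsection{Realization without symmetry}

We now turn to class (I). Matter is a perfect fluid with a smooth equation of state $P(\rho)$. We work in a fixed compact range of densities, on a neighborhood of which $\rho+P>0$ and $0<dP/d\rho\le1$.

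We take smooth initial data, satisfying the constraints, on a ball $\Sigma=\{|x|\le1\}$ inside the star. We suppose that $\Phi$ has a constant value $\Phi_0$ on $\Sigma$ and a positive normal derivative $v(x)$. The constancy of $\Phi$ will be relaxed below. We call the data \emph{$M$-bounded} if
\be
h_{ij}\ge\delta_{ij}/M\, ,\qquad v\ge1/M\, ,\qquad 1/M\le\Phi_0<\Phi_\infty\le M\, ,
\ee
and if the induced metric $h_{ij}$, the extrinsic curvature, $v$, $\rho$ and the spatial part of the four-velocity have $C^5$ norms at most $M$. Our small parameter is
\be
\label{omega}
\omega\equiv\int_{\Phi_0}^{\Phi_\infty}\left(1+|R|+|W|\right)d\Phi\, .
\ee
It is finite, and tends to zero as $\Phi_0\to\Phi_\infty$, because $\int R\,d\Phi=W_\infty-W(\Phi_0)$.

For the Einstein-frame metric $\tilde g_{\mu\nu}=\Phi g_{\mu\nu}$, Eqs.~(\ref{field}) and (\ref{trace}) are equivalent to~\cite{reviews}
\begin{align}
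\tilde R_{\mu\nu}&=\tfrac32\,\partial_\mu u\,\partial_\nu u+\tfrac12\e^{-2u}W\tilde g_{\mu\nu}+\kappa^2\e^{-u}\left(T_{\mu\nu}-\tfrac12g_{\mu\nu}T\right),\label{EF1}\\
3\tilde\Box u&=\e^{-u}R-2\e^{-2u}W+\kappa^2\e^{-2u}T\, ,\label{EF2}
\end{align}
where $R$ and $W$ are given functions of $u$. We use wave coordinates $(t,x)$ for $\tilde g$, with $t=0$, unit lapse and zero shift on $\Sigma$. Each unknown $\psi=\tilde g_{\mu\nu},u$ then obeys a wave equation. With $\psi_\alpha=\partial_\alpha\psi$, we write it as~\cite{FM}
\be
\label{FMform}
\begin{gathered}
\partial_0\psi=\psi_0\, ,\qquad \tilde g^{ij}(\partial_0\psi_j-\partial_j\psi_0)=0\, ,\\
-\tilde g^{00}\partial_0\psi_0-2\tilde g^{0i}\partial_i\psi_0-\tilde g^{ij}\partial_i\psi_j=\mbox{(terms without derivatives of $\psi_\alpha$)}\, .
\end{gathered}
\ee
For the fluid considered here, the Euler equations form a symmetric hyperbolic system whose coefficients depend on $g$ and whose source depends on $g$ and $\partial g$~\cite{Cauchy}.

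Let $U$ collect $\tilde g_{\mu\nu}$, $\partial_\alpha\tilde g_{\mu\nu}$, $p_\mu\equiv\partial_\mu u$ and the fluid variables, but not $u$ itself. The whole system is $\partial_0u=p_0$ together with
\be
\label{sym}
\mathsf{A}^\mu(U,u)\,\partial_\mu U=\mathsf{B}_0(U,u)+W(u)\,\mathsf{B}_1(U,u)+R(u)\,\mathsf{B}_2(u)\, .
\ee
The matrices $\mathsf{A}^\mu$ are symmetric and block diagonal, and $\mathsf{A}^0$ is positive definite. The coefficients $\mathsf{A}$ and $\mathsf{B}$ are smooth and independent of $F$, and $\mathsf{B}_2$ enters only the equation for $p_0$.

The usual energy estimates fail for Eq.~(\ref{sym}), because spatial derivatives of $R(u)$ produce $dR/du$, which is not integrable up to $\Phi_\infty$. We avoid such terms by exchanging the roles of $t$ and $u$. This is a partial hodograph transformation~\cite{KN}. A scalar field has also been used as the time coordinate in the study of big bang singularities~\cite{BO}. We take $s=u$ and $x^i$ as independent variables, and denote by $D_i$ the spatial derivative at fixed $s$. Then $\partial_0=p_0\partial_s$ and $\partial_i=p_i\partial_s+D_i$, so that
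\be
\label{hodo}
(p_\mu\mathsf{A}^\mu)\,\partial_sU+\mathsf{A}^iD_iU=\mathsf{B}_0+W(s)\,\mathsf{B}_1+R(s)\,\mathsf{B}_2\, ,\qquad \partial_st=\frac{1}{p_0}\, .
\ee
Since $p_\mu$ is a part of $U$, this is again a symmetric system with no loss of derivatives. The divergent coefficient is now an integrable function of the time $s$ alone.

We solve Eq.~(\ref{hodo}) for $s_0\le s<s_\infty$, where $s_0=\ln\Phi_0$ and $s_\infty=\ln\Phi_\infty$. To extend the data $U_0$ to a three-torus, we compose them with a fixed smooth map of the torus into $\Sigma$ which is the identity on $|x|\le3/4$. Initially $p_i=0$ and $p_0=\Phi_0^{-3/2}v$, so that $p_\mu\mathsf{A}^\mu=p_0\mathsf{A}^0$. Hence there is a $\delta=\delta(M)>0$ such that, as long as $|U-U_0|\le\delta$, the matrix $p_\mu\mathsf{A}^\mu$ is uniformly positive, $p_0\ge c_0$, and $p_\mu$ is uniformly timelike.

For $s<s_\infty$ the coefficients are smooth. By the standard theory of symmetric hyperbolic systems~\cite{Majda}, a smooth solution exists and continues as long as $|U-U_0|\le\delta$ and its spatial $C^1$ norm is bounded. Let $q(s)=1+|W(s)|+|R(s)|$, and let
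\be
\|U\|_m^2=\sum_{|\beta|\le m}\int D^\beta U\cdot(p_\mu\mathsf{A}^\mu)\,D^\beta U\,d^3x\, ,
\ee
which is equivalent to the squared Sobolev $H^m$ norm. Equation (\ref{hodo}) shows that the $s$-derivative of $p_\mu\mathsf{A}^\mu$ is $O(q)$. No spatial derivative acts on $W(s)$ or $R(s)$. Integration by parts and the Moser inequalities~\cite{Majda} therefore give
\be
\label{energy}
\frac{d}{ds}\|U\|_m+\|\partial_sU\|_{H^{m-1}}\le C_m\,q(s)\left(1+\|U\|_m\right)\qquad(m\ge4)\, ,
\ee
where $C_m$ depends only on $m$, $M$ and the $C^1$ norm of $U$.

As long as $|U-U_0|\le\delta$ and $\|U\|_4\le2\|U_0\|_4+1$, the $C^1$ norm is bounded in terms of $M$. Since $\int q\,ds\le M\omega$, Eq.~(\ref{energy}) then yields
\be
\label{close}
1+\|U\|_4\le\left(1+\|U_0\|_4\right)\e^{C\omega}\, ,\qquad|U-U_0|\le C\omega\, .
\ee
If $\omega$ is below a threshold $\omega_*(M)$, both assumed bounds are strictly improved. The solution therefore exists on all of $[s_0,s_\infty)$. By Eq.~(\ref{energy}), $U$ converges in every $H^m$ as $s\to s_\infty$. Hence $t(s,x)$ converges to a smooth function $t_{\rm s}(x)=O(\omega)$.

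It remains to return to space-time. The equation $\partial_0p_j=\partial_jp_0$ in Eq.~(\ref{FMform}) has become $p_0\partial_sp_j=p_j\partial_sp_0+D_jp_0$, that is,
\be
\partial_s\left(D_jt+\frac{p_j}{p_0}\right)=0\, .
\ee
The bracket vanishes initially, and thus $ds=p_0\,dt+p_j\,dx^j$ everywhere. Since $\partial_st>0$, the map $(s,x)\mapsto(t,x)$ is a diffeomorphism onto $0\le t<t_{\rm s}(x)$. The function $u=s(t,x)$ has gradient $p_\mu$, and $U$ solves Eq.~(\ref{sym}). For $|x|\le3/4$, the relations $\psi_j=\partial_j\psi$ propagate by Eq.~(\ref{FMform}). The wave gauge propagates in the domain of dependence of this ball, because the data satisfy the constraints~\cite{Cauchy}. For small $\omega$, this domain contains the part $|x|\le1/2$ of the solution. There we have a solution of the full equations.

We can now read off the structure of the singularity. On the surface $t=t_{\rm s}(x)$ we have $\Phi=\Phi_\infty$, i.e., $R=+\infty$. This surface is spacelike, because its normal is the limit of $p_\mu$. The metric $g$, its first derivatives and the fluid variables extend continuously to it. Hence (a)--(c) hold near it with the time coordinate $t-t_{\rm s}(x)$, shifted by a constant. Integrating $\partial_st=1/p_0$ with Eq.~(\ref{close}), we find that the proper time from $\Sigma$ to the singularity along $x=\mathrm{const.}$ is
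\be
\label{ballistic}
\tau_{\rm s}(x)=\frac{\Phi_\infty-\Phi_0}{v(x)}\left[1+O(\omega)\right].
\ee

The block of Eq.~(\ref{hodo}) for $\partial\tilde g$ does not contain $R(s)$. Therefore $\partial^2\tilde g$ is bounded, and so is the conformally invariant Weyl tensor. Moreover, $\partial_\mu p_\nu=p_\mu\partial_sp_\nu+O(1)$ is symmetric in $\mu$ and $\nu$, so its unbounded part is proportional to $p_\mu p_\nu$. Equation (\ref{trace}) fixes the coefficient: $\nabla_\mu\nabla_\nu\Phi=-\frac13R\Phi N_\mu N_\nu+O(1)$, where $N_\mu$ is now the unit normal of the level sets of $\Phi$. Substituting this into Eq.~(\ref{field}), we obtain
\be
\label{ricci}
R_{\mu\nu}=\frac{R}{6}\left(g_{\mu\nu}-2N_\mu N_\nu\right)+O(1)\, .
\ee
Along a flow line of the fluid, $d\Phi/d\tau$ tends to a limit $v_{\rm s}>0$. If $\Delta\tau$ is the remaining proper time, then $\Phi_\infty-\Phi=v_{\rm s}\Delta\tau\,[1+o(1)]$. For the two models in Eq.~(\ref{models}), this gives
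\be
\label{rate}
R=\left(\frac{f_1}{v_{\rm s}\Delta\tau}\right)^{1/(n+1)}[1+o(1)]\qquad\mbox{and}\qquad R=R_{\rm c}\ln\frac{f_{\rm c}}{R_{\rm c}v_{\rm s}\Delta\tau}+o(1)\, ,
\ee
respectively, in agreement with the homogeneous rates of Ref.~\cite{ABS}.

Data of the required kind exist for every model of class (I). We take flat FLRW data with fixed $\rho$ and a fixed, sufficiently large $v$. We choose the Hubble rate $H$ to be the negative root of the constraint
\be
\label{Friedmann}
3\Phi H^2+3H\dot\Phi=\kappa^2\rho+\tfrac12W\, ,
\ee
with $\dot\Phi=v$. As $\Phi_0\to\Phi_\infty$, these collapsing data remain $M$-bounded for a fixed $M$, while $\omega\to0$.

Finally, we relax the constancy of $\Phi$. Suppose that $\Sigma$ lies in the interior of the smooth development of some earlier data, with all the bounds strict. In the FLRW example it suffices to evolve slightly backward in time. By Cauchy stability~\cite{Cauchy}, all solutions of the constraints close to those earlier data in the $C^\infty$ topology have developments which are close near $\Sigma$. Since $d\Phi$ is timelike, each of them contains a nearby piece of the level set $\Phi=\Phi_0$. The data induced on it are $M$-bounded and have the same $\omega$. We have thus proved the following.

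\begin{result}
Let $\int^\infty RF''dR<\infty$. For each $M$ there is an $\omega_*>0$, independent of $F$, such that all $M$-bounded data with $\omega<\omega_*$ develop a spacelike sudden singularity after the time (\ref{ballistic}). The Weyl tensor remains bounded there, and the Ricci tensor diverges as in Eq.~(\ref{ricci}). Sudden singularities form from a nonempty open set of smooth initial data, with no symmetry restriction.
\end{result}

Results 1 and 3 together establish the criterion (\ref{criterion}) for perfect fluids of the above type.

We remark that the construction applies inside any sufficiently screened star. By this we mean that $\Phi_\infty-\Phi$, the first derivatives of $\Phi$, and $W_\infty-W$ are small enough in some ball, for given bounds on the other data there. Keep the Einstein-frame metric and extrinsic curvature of the star fixed. Replace $\Phi$ and its normal derivative on a smaller ball by a constant $\Phi_0$, equal to the central value, and a small fixed $v>0$, and interpolate in the surrounding shell. The scalar terms in the constraints of Eq.~(\ref{EF1}) then change by a uniformly small amount. This can be compensated pointwise by the fluid, because the map from its density and velocity to its energy and momentum densities is locally invertible for $dP/d\rho\le1$. On the smaller ball the new data are $M$-bounded, with $M$ independent of the degree of screening, so Result 3 applies. Outside the shell the star is unchanged.

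\subsection{Time scale in exponential gravity}

Equation (\ref{ballistic}) describes a scalar mode which is already moving rapidly toward $\Phi_\infty$. The extremely short time estimated in Ref.~\cite{BNO} has this form, with $R=12H^2$ initially and $v$ determined by Eq.~(\ref{Friedmann}). We now consider a collapse which starts at the curvature of general relativity, so that the contraction itself has to excite the scalar mode.

We take the exponential model in Eq.~(\ref{models}), the flat FLRW metric, and $P=w\rho$ with $0\le w<1/3$. We set $R_{\rm c}=\kappa^2=1$ and define
\be
\varphi=1-\Phi=f_{\rm c}\e^{-R}\, ,\qquad\varrho=(1-3w)\rho\, ,\qquad r=\varrho+2f_{\rm c}\, ,\qquad b=3(1+w)\, .
\ee
Here $r$ is the scalar curvature in general relativity with the cosmological constant $f_{\rm c}/2$, and $W=f_{\rm c}-\varphi(R+1)$. The exact equations are the constraint (\ref{Friedmann}) and
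\be
\label{ode}
3(\ddot\varphi+3H\dot\varphi)=R-r+\varphi(R+2)\, ,\qquad\dot H=\frac R6-2H^2\, ,\qquad\dot r=-bH\varrho\, .
\ee
As in Ref.~\cite{Rev}, we impose
\be
\label{ic}
R(0)=r(0)\equiv r_0\, ,\qquad\dot R(0)=\nu\,\dot r(0)\, ,
\ee
with a constant $\nu$. We choose $H(0)=H_0<0$ from Eq.~(\ref{Friedmann}). We study $r_0\to\infty$ at fixed $f_{\rm c}$, $w$ and $\nu$, and all constants below may depend on these three parameters. The notation $X\asymp Y$ means $c_0Y\le X\le CY$.

Following Refs.~\cite{AB08,ABS}, we rescale the scalar mode and the time:
\be
\varphi_{\rm b}=f_{\rm c}\e^{-r}\, ,\qquad\xi=\frac{\varphi}{\varphi_{\rm b}}=\e^{r-R}\, ,\qquad d\eta=\frac{dt}{\sqrt{3\varphi_{\rm b}}}\, ,\qquad\epsilon=\frac{dr}{d\eta}=\sqrt{3\varphi_{\rm b}}\,\dot r\, .
\ee
The singularity is at $\xi=0$. A subscript $\eta$ denotes $d/d\eta$. Without any approximation, Eq.~(\ref{ode}) becomes
\be
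\label{xi}
\xi_{\eta\eta}=-\ln\xi+\gamma\epsilon\,\xi_\eta-\xi\left(d_0+d_1\ln\xi\right),
\ee
where
\be
\begin{gathered}
\gamma=\frac32+\frac{3}{b\varrho}\, ,\qquad d_1=\varphi_{\rm b}\left(1-\frac{b\varrho}{2}\right),\\
d_0=\varphi_{\rm b}\left[3b^2H^2\varrho^2-3b(b-1)H^2\varrho+\left(\frac{b\varrho}{2}-1\right)r-2\right].
\end{gathered}
\ee
We introduce the energy
\be
\mathcal{E}=\tfrac12\xi_\eta^2+\mathcal{U}(\xi)\, ,\qquad\mathcal{U}(\xi)=\xi\ln\xi-\xi+1\, .
\ee

We work in the region $\mathcal{E}\le3$, $r_0\le r\le3r_0$ and $\rho/2\le3H^2\le2\rho$. There $\xi$, $\xi_\eta$ and $\xi\ln\xi$ are bounded. Hence $\varphi$, $\varphi R$ and $\dot\varphi=\sqrt{\varphi_{\rm b}/3}\,(\xi_\eta-\epsilon\xi)$ are exponentially small in $r$, and Eq.~(\ref{Friedmann}) gives
\be
\label{Hubble}
3H^2=\rho+\tfrac12f_{\rm c}+o(1)\, .
\ee
Thus the bounds on $H$ are never reached, $H$ stays negative, and $r$ increases. The solution can end inside this region only by $\xi\to0$. We also have
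\be
\label{sizes}
\begin{gathered}
\epsilon^2=3b^2\varphi_{\rm b}H^2\varrho^2\asymp r^3\e^{-r}\, ,\qquad d_0=\epsilon^2\left[1+O(1/r)\right],\qquad d_1=O(\epsilon^2)\, ,\\
\frac{d\ln\epsilon}{dr}=-\frac12+O\left(\frac{1+|\ln\xi|}{r}\right).
\end{gathered}
\ee

First, we examine the stage of small oscillations, $1/2\le\xi\le3/2$. Their center is displaced by $-d_0$, so we put $\zeta=\xi+d_0$. As a function of $r$ and $H^2$, $d_0$ has first and second partial derivatives of size $O(\epsilon^2)$. By Eqs.~(\ref{ode}) and (\ref{sizes}), the first $\eta$-derivatives of $r$ and $H^2$ are $O(\epsilon)$, and the second ones are $O(\epsilon^2+\epsilon|\xi_\eta|)$. Hence $(d_0)_\eta=O(\epsilon^3)$ and $(d_0)_{\eta\eta}=O(\epsilon^4+\epsilon^3|\xi_\eta|)$. Using $-\ln\xi=-\ln\zeta+d_0/\zeta+O(\epsilon^4)$ in Eq.~(\ref{xi}), we obtain
\be
\label{zeta}
\zeta_{\eta\eta}=-\ln\zeta+\gamma\epsilon\,\zeta_\eta+O\left(\epsilon^2|\zeta-1|+\epsilon^3|\zeta_\eta|+\epsilon^4\right).
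\ee
We define an amplitude $A\ge0$ by
\be
A^2=\tfrac12\zeta_\eta^2+\mathcal{U}(\zeta)-\tfrac34\epsilon\,\zeta_\eta(\zeta-1)\asymp\zeta_\eta^2+(\zeta-1)^2\, .
\ee
The cross term removes the oscillating part of the growth rate. Indeed, Eq.~(\ref{zeta}) gives
\be
(A^2)_\eta=\tfrac34\epsilon\left[\zeta_\eta^2+(\zeta-1)\ln\zeta\right]+O\left(\epsilon A^2/r+\epsilon^4A\right),
\ee
and the square bracket equals $2A^2[1+O(A+\epsilon)]$. It follows that
\be
\label{growth}
\frac{dA}{dr}=\frac34A\left[1+O(A+1/r)\right]+O(\epsilon^3)\, .
\ee

The conditions (\ref{ic}) mean $\xi=1$ and $\xi_\eta=(1-\nu)\epsilon_0$, where $\epsilon_0=\epsilon(0)$. Hence the initial amplitude is
\be
A_0\asymp\epsilon_0^{\,j}\, ,\qquad j=\begin{cases}1&(\nu\neq1)\, ,\\2&(\nu=1)\, .\end{cases}
\ee
The analogous suppression for $\nu=1$ in power-law models was noted in Ref.~\cite{GT}. Since $\epsilon$ decreases in this stage, the last term in Eq.~(\ref{growth}) is $O(\epsilon_0A)=O(A/r)$ as long as $A\ge A_0$. We can therefore fix a small $A_1>0$, independent of $r_0$, such that $dA/dr\ge A/2$ for $A_0\le A\le A_1$. Thus $A$ increases, and $\int A\,dr\le2A_1$. Moreover, $\int dr/r\le\ln3$. Integrating $d\ln A/dr$, we find that $A$ reaches $A_1$ at
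\be
\label{r1}
r_1=r_0+\frac43\ln\frac1{A_0}+O(1)=\left(1+\frac{2j}{3}\right)r_0-2j\ln r_0+O(1)\, .
\ee
This lies well inside the range $r\le3r_0$.

Next, we show that the singularity follows within $r-r_1=O(1)$. At $r_1$ we have $\mathcal{E}\ge A_1^2/2$. For all $\xi>0$ in our region, Eq.~(\ref{xi}) gives
\be
\label{nonlin}
\mathcal{E}_\eta=\gamma\epsilon\,\xi_\eta^2+O(\epsilon^2)\, ,\qquad\left[\xi_\eta(\xi-1)\right]_\eta=\xi_\eta^2-(\xi-1)\ln\xi+O(\epsilon)\, .
\ee
Let $\hat{\mathcal{E}}=\mathcal{E}-\frac34\epsilon\,\xi_\eta(\xi-1)$. We use $\gamma\ge3/2$, the inequality $(\xi-1)\ln\xi\ge\mathcal{U}(\xi)\ge0$, and $|\epsilon_\eta|\le C\epsilon^2(1+|\ln\xi|)$. Then
\be
\frac{d\hat{\mathcal{E}}}{dr}\ge\frac34\xi_\eta^2+\left(\frac34-C\epsilon\right)(\xi-1)\ln\xi-C\epsilon\ge\frac12\hat{\mathcal{E}}-C\epsilon\, .
\ee
Unless $\xi$ has already reached zero, $\mathcal{E}$ therefore reaches $2$ within $r-r_1=O(1)$.

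By Eq.~(\ref{nonlin}), $\mathcal{E}$ then stays between $3/2$ and $3$ during any $\eta$-interval of bounded length. In this range of energies, $|\xi_\eta|\ge1$ wherever $\xi\le2$, because $\mathcal{U}\le1$ there. Wherever $\xi\ge2$, we have $\xi_{\eta\eta}\le-1/2$. Hence $\xi$ turns around at most once and reaches zero after a bounded interval of $\eta$, during which $r$ changes by $o(1)$. At that moment $R=+\infty$, while $H$ and $\rho$ are finite.

It remains to convert the density into time. By Eq.~(\ref{Hubble}), $t=t_{\rm cr}\,[1-(\rho_0/\rho)^{1/2}]\,[1+o(1)]$. Here $t_{\rm cr}=2/(b|H_0|)$ is the time to the crunch in general relativity without a cosmological constant. Restoring $R_{\rm c}$, we arrive at the following.

\begin{result}
For all sufficiently large $r_0/R_{\rm c}$, the collapse with the initial conditions (\ref{ic}) ends in a sudden singularity at
\be
r_{\rm s}=\left(1+\frac{2j}{3}\right)r_0-2jR_{\rm c}\ln\frac{r_0}{R_{\rm c}}+O(R_{\rm c})\, .
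\ee
In particular, as $r_0/R_{\rm c}\to\infty$,
\be
\left(\frac{\rho_{\rm s}}{\rho_0},\ \frac{t_{\rm s}}{t_{\rm cr}}\right)\to
\begin{cases}
\left(5/3,\ 1-\sqrt{3/5}\,\right)&(\nu\ne1)\, ,\\
\left(7/3,\ 1-\sqrt{3/7}\,\right)&(\nu=1)\, .
\end{cases}
\ee
These limits are independent of $f_{\rm c}$ and $w$.
\end{result}

If $w>0$ and $\dot\Phi\neq0$ at $t_{\rm s}$, Result 3 applies on the late slices of this solution. The singularity then persists under sufficiently small inhomogeneous perturbations of the data (\ref{ic}).

For dust at the mean solar density $1.4\,\mathrm{g}\,\mathrm{cm}^{-3}$, we have $t_{\rm cr}=(6\pi G\rho_0)^{-1/2}\approx750\,$s. Hence $t_{\rm s}\approx170\,$s for $\nu\ne1$ and $t_{\rm s}\approx260\,$s for $\nu=1$. The exponential smallness of $\varphi$ does not make these times short, because it makes the initial amplitude exponentially small as well. These numbers refer to the classical equations. At such a density the mass of the scalar mode in this model far exceeds the Planck mass~\cite{ABS}.

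\section{Conclusion}

We have shown that, for $F'>0$ and $F''>0$, the sudden singularity in a fluid star is governed by the convergence of $\int^\infty RF''dR$. If the integral converges, as in the power-law and exponential models of dark energy, the singularity forms from an open set of data, and its structure is given by Eqs.~(\ref{ricci}) and (\ref{rate}). If it diverges, no sudden singularity occurs. Neither statement uses a symmetry or a weak-field approximation. Furthermore, every $R^\alpha$ term with $\alpha>1$ is a cure, and any remaining divergence $R\to+\infty$ at a finite affine distance along a light ray must be a strong singularity. In addition, we have found that a homogeneous collapse in exponential gravity which starts at the curvature of general relativity becomes singular after a definite fraction of the collapse time.

Some questions remain open. In class (II), our argument does not exclude singular sets of zero volume. The portion of the singularity that we have constructed is spacelike, and we have not decided whether its edge is visible from far away. The stability proof requires a nonzero sound speed. Finally, Result 4 concerns the data (\ref{ic}), and initial data prepared more adiabatically~\cite{GT} may postpone the singularity.

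\end{document}
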